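# A short proof of the detection threshold for the largest open cluster test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arias-Castro and Grimmett determined the exact signal strength at which the size of the largest open cluster, at a subcritical threshold, detects an anomalous hypercube in a lattice. We give a short proof of their theorem that uses no result from percolation theory. The percolation input reduces to two elementary comparisons of cluster-size tails, one of them due to Vanneuville. The statistical part reduces to a coupling and a single choice of cluster size. The same scheme gives the exact threshold for the upper level set scan statistic, and shows that the published equation for that threshold needs a correction.

## 1. Introduction

A random variable is observed at each node of a large graph, and one must decide whether the values are unusually high on some connected set of nodes. The usual tool is the scan statistic (Kulldorff [9]). It is close to optimal for many classes of sets (Arias-Castro, Candès and Durand [3]), but it has to search through the class.

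Two cheaper procedures discard the nodes whose values do not exceed a threshold, and examine the components that remain. The largest open cluster (LOC) test, also studied by Langovoy and Wittich [11], records the size of the largest component. The upper level set (ULS) scan of Patil and Taillie [13] also uses the values inside the components.

Arias-Castro and Grimmett [4] analyzed both procedures on the lattice. We take as their main theorem the exact detection threshold of the subcritical LOC test, which is Theorem 1 of [4]. Their proof has two parts.

- The first studies the exponential decay rate of the cluster size. It quotes from Grimmett [7] the existence of this rate, its behavior at criticality, an inequality for increasing events that gives strict monotonicity, and its positivity. Positivity rests on theorems of Menshikov [12], Aizenman and Barsky [1], and Aizenman and Newman [2].
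- The second proves a law of large numbers for the largest cluster, of the type found in Erdős and Rényi [6] and van der Hofstad and Redig [8]. This law is applied to the network, to the anomalous hypercube, to an enlargement of that hypercube, and to a further hypercube disjoint from it.

Our proof needs none of these quoted results and no auxiliary regions. Positivity and strict monotonicity of the rate come together from one inequality. Continuity, including continuity at the critical point, comes from a second. To show that the test fails below the threshold, we note that raising the values on a set can change the largest cluster size only through a cluster that meets the set.

Several ingredients are borrowed, although we prove all of them.

- The concatenation argument for the existence of the rate goes back to Kunz and Souillard [10].
- The key inequality (A.2) is the site version of Theorem 2 of Vanneuville [14]. We follow his idea, including his suggestion for avoiding the Harris inequality, but replace his stochastic domination lemmas by a one-line submartingale identity.
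- The thinning, union and block bounds are standard, and versions of them appear in [4].

We also treat the only other subcritical result of [4] with an exact detection threshold, their Theorem 5 on the ULS scan. Here independent blocks replace their second-moment analysis of cluster counts.

Section 2 sets up the problem. Sections 3 and 4 state the results for the two tests, and Section 5 discusses their scope. Proofs are in the Appendix. The whole proof of the main theorem consists of Sections A.1 and A.3.1.

## 2. Mathematical framework

The network is $\mathbb V_m=\{1,\dots,m\}^d$, $d\ge1$, with nearest-neighbor edges. Let $F_0$ be a distribution whose moment-generating function $\varphi$ is finite on $[0,\theta_\infty)$, where $\theta_\infty>0$. Put $dF_\theta(x)=e^{\theta x}\,dF_0(x)/\varphi(\theta)$.

The observations $X_v$, $v\in\mathbb V_m$, are independent. Under the null $\mathbb P_0$, all have law $F_0$. Under the alternative $\mathbb P_K$, those in $K$ have law $F_{\theta_m}$ and the others have law $F_0$. In *hypercube detection*, $K$ ranges over the hypercubes in $\mathbb V_m$ of side $\ell=\lfloor m^\alpha\rfloor$, with $0<\alpha<1$ fixed.

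The risk of a test $T$ is
$$\mathbb P_0(T=1)+\max_K\mathbb P_K(T=0).$$
The test based on a statistic is *asymptotically powerful* if, with suitable critical values, its risk tends to $0$. It is *asymptotically powerless* if every sequence of tests depending only on that statistic has risk at least $1-o(1)$. If $Z$ and $Z'$ are coupled copies of the statistic under $\mathbb P_0$ and under some $\mathbb P_K$, then every such test satisfies
$$\text{risk}\ \ge\ 1-\mathbb P(Z\ne Z').\tag{1}$$

Fix a threshold $t$ and call $v$ *open* if $X_v>t$. An *open cluster* is a connected component of the set of open nodes. Write $p_\theta=F_\theta((t,\infty))$. If $0<p_0<1$, then $p_\theta$ is continuous and strictly increasing in $\theta$, because
$$\frac{p_\theta}{1-p_\theta}=\frac{\int_{x>t}e^{\theta(x-t)}\,dF_0(x)}{\int_{x\le t}e^{\theta(x-t)}\,dF_0(x)} .$$

## 3. Size of the largest open cluster

Let $\mathrm P_p$ denote site percolation on $\mathbb Z^d$ with parameter $p\in(0,1]$. Let $S$ be the size of the open cluster at the origin, and let $p_c=\sup\{p:\mathrm P_p(S<\infty)=1\}$. Define
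$$\psi_k(p)=\mathrm P_p(S\ge k),\qquad \zeta_p=-\lim_{k\to\infty}\frac1k\log\psi_k(p).\tag{2}$$
Lemma A.1 shows that $\zeta_p$ exists, is continuous, and decreases strictly until it reaches $0$ at $p_c$. Let $S_m$ be the size of the largest open cluster in $\mathbb V_m$.

**Theorem 1** (Arias-Castro and Grimmett [4], Theorem 1). *Suppose that $0<p_0<p_c$, and let $\theta_*$ be the unique solution of*
$$\zeta_{p_\theta}=\alpha\,\zeta_{p_0}.$$
*In hypercube detection, the test based on $S_m$ is asymptotically powerful if $\liminf\theta_m>\theta_*$, and asymptotically powerless if $\limsup\theta_m<\theta_*$.*

Here and below, if the equation for a threshold has no solution in $[0,\theta_\infty)$, the threshold is taken to be $\theta_\infty$.

The proof also gives both bounds for path detection in Theorem 2 of [4]. See the remark in Section A.3.1.

## 4. The upper level set scan statistic

Let $Y_v=X_v-\mathbb E_0(X_v\mid X_v>t)$. Given integers $k_m$, the ULS scan statistic at threshold $t$ is
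$$U_m=\max\Big\{|C|^{-1/2}\sum_{v\in C}Y_v:\ C\text{ an open cluster of }\mathbb V_m,\ |C|\ge k_m\Big\},$$
with $U_m=0$ if there is no such cluster.

Let $G_\theta$ be the law of $Y_v$ when $X_v\sim F_\theta$ is conditioned to exceed $t$. Let $\mu_\theta$ be its mean, so that $\mu_0=0$. As in Lemma A.9 of [4], we assume that $G_0$ is not a point mass, since otherwise $U_m\equiv0$. The upper-tail rate function of $G_\theta$ is
$$I_\theta(y)=\sup_{\lambda\ge0}\Big\{\lambda y-\log\int e^{\lambda x}\,dG_\theta(x)\Big\}.$$
For $\beta>0$ fixed and $g>0$, put
$$H_\theta(g)=\inf_{s\ge\beta}\ s\Big[\zeta_{p_\theta}+I_\theta\big(\sqrt{g/s}\big)\Big].\tag{3}$$
The variable $s$ is the size of a cluster in units of $d\log m$. The two terms are the costs of reaching that size and of reaching the score $\sqrt{gd\log m}$.

**Theorem 2.** *Suppose that $0<p_0<p_c$ and $k_m/\log m\to d\beta$, where $0<\beta<1/\zeta_{p_0}$. Let $\gamma$ and $\theta^U_*$ be the unique solutions of*
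$$H_0(\gamma)=1,\qquad H_{\theta}(\gamma)=\alpha.\tag{4}$$
*In hypercube detection, the test based on $U_m$ is asymptotically powerful if $\liminf\theta_m>\theta^U_*$, and asymptotically powerless if $\limsup\theta_m<\theta^U_*$.*

Theorem 5 of [4] gives the threshold as the solution of $\alpha\gamma_{\theta|t}(\beta)=\gamma$, where $\gamma_{\theta|t}(\beta)$ solves $H_\theta(g)=1$. After rescaling $s$, this is the second equation in (4) with the infimum in (3) taken over $s\ge\alpha\beta$ instead of $s\ge\beta$. The two thresholds agree when that infimum is attained at some $s\ge\beta$.

They differ in general, because the minimum size $k_m$ is not reduced by a factor $\alpha$ inside $K$. Section A.3.3 shows that the published equation fails when $\beta$ is near $1/\zeta_{p_0}$.

## 5. Discussion

The powerless halves of both theorems use only the number of nodes in $K$, so they apply to anomalous sets of any shape. For the LOC test, the bounds (A.7) and (A.8) hold for every $m$ and $k$. Beyond elementary probability, Theorem 1 uses only Fekete's lemma, and Theorem 2 uses in addition Cramér's theorem.

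We do not treat the supercritical and near-critical thresholds studied in [4], nor the ULS scan in path detection.

## Appendix: Proofs

**Notation.** We write $L=d\log m$, and "w.h.p." means with probability tending to $1$ as $m\to\infty$.

### A.1. On the size of percolation clusters

**Lemma A.1.** *The limit $\zeta_p$ in (2) exists and is finite. It is continuous on $(0,1]$, strictly decreasing on $(0,p_c]$, and zero on $[p_c,1]$.*

*Proof. Existence.* Order $\mathbb Z^d$ lexicographically. Say that $v$ *starts a $k$-set* if it is the first node of some connected set of $k$ open nodes, and let $a_k$ be the probability of this event. If $S\ge k$, some node within distance $k-1$ of the origin starts a $k$-set. Hence
$$p^k\le a_k\le\psi_k(p)\le(2k)^da_k.$$

When the origin starts a $k$-set, let $w$ be the earliest node at which such a set ends. The event $\{w=v\}$ depends only on the nodes up to $v$. It is therefore independent of the event that $v+(1,0,\dots,0)$ starts a $j$-set. When both occur, the origin starts a $(k+j)$-set. Summing over $v$ gives $a_{k+j}\ge a_ka_j$, and Fekete's lemma gives the limit.

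*Continuity.* Let $p<q$. Obtain a $p$-configuration from a $q$-configuration by keeping each open node with probability $p/q$. A given set of $k$ open nodes survives with probability $(p/q)^k$, so
$$(p/q)^k\,\psi_k(q)\le\psi_k(p)\le\psi_k(q).\tag{A.1}$$
Thus $0\le\zeta_p-\zeta_q\le\log(q/p)$, and $\zeta$ is continuous. It vanishes at $1$ and above $p_c$, where $\psi_k$ is bounded away from $0$. By continuity it vanishes at $p_c$.

*Strict decrease.* Let $p<q<p_c$. Since $S<\infty$ almost surely under $\mathrm P_q$, we may choose $h>0$ such that
$$\mathrm E_q(e^{-hS}\mid\text{the origin is open})\ge p/q.$$
We claim that
$$\psi_k(p)\,\mathrm E_q(e^{-hS})\le e^{-hk}\,\psi_k(q).\tag{A.2}$$
This gives $\zeta_p\ge\zeta_q+h$, which completes the proof.

Examine the origin, and then, one at a time in a fixed order of priority, the unexamined neighbors of nodes found open. Stop when $k$ open nodes have been found or no candidate remains. This takes a bounded number of steps. Given the states revealed so far, put
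$$f=\mathrm P_p(S\ge k\mid\text{revealed states}),\qquad u=\mathrm E_q(e^{-hS}\mid\text{revealed states}).$$
Let $v$ be the next node. Use subscripts $1$ and $0$ for the new values of $f$ and $u$ when $v$ is found open or closed. Then
$$f=pf_1+(1-p)f_0,\qquad u=qu_1+(1-q)u_0,\qquad f_1\ge f_0,\qquad u_0\ge u.$$

Let $D$ be the cluster of the origin when $v$ is declared closed. Every examined node lies in $D$ or is adjacent to it. Given $D$, the nodes other than $v$ that are neither in $D$ nor adjacent to it are still independent and open with probability $q$. Opening $v$ adds to $D$ only $v$ and the nodes joined to it by open paths of such nodes.

The number of nodes added is thus stochastically at most $S$ conditioned on the origin being open. Hence $u_1\ge(p/q)u_0\ge(p/q)u$, and
$$qf_1u_1+(1-q)f_0u_0-fu=(f_1-f_0)(qu_1-pu)\ge0 .$$
So $fu$ is a submartingale under $\mathrm P_q$. Its initial value is the left side of (A.2). Its final value is at most $e^{-hk}\mathbf 1\{S\ge k\}$. Taking expectations proves (A.2). ∎

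**Lemma A.2.** *Let the nodes of $\mathbb V_m$ be open independently.*

*(a) If each node is open with probability at most $q$, the probability that an open cluster of size at least $k$ meets a given set $K$ is at most $|K|\psi_k(q)$.*

*(b) If each node of a hypercube $B$ of side $n$ is open with probability at least $q$, the probability that $B$ contains no connected set of $k$ open nodes is at most $\exp\{-\lfloor n/2k\rfloor^d\psi_k(q)\}$.*

*Proof.* Part (a) is the union bound. For (b), the event that a node lies in a connected set of $k$ open nodes depends only on the block of side $2k-1$ centered there. The hypercube $B$ contains $\lfloor n/2k\rfloor^d$ disjoint such blocks. ∎

### A.2. Some distributional properties

This section is needed only for Theorem 2, whose hypotheses we assume.

The laws $G_\theta$ are the exponential tilts of $G_0$. They increase stochastically with $\theta$, and $\mu_\theta$ is strictly increasing. For the mean $\bar Y_j$ of $j$ independent variables with law $G_\theta$, Chernoff's bound and Cramér's theorem ([5], Theorem 2.2.3 and Corollary 2.2.19) state that, for every $y$,
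$$\mathbb P(\bar Y_j\ge y)\le e^{-jI_\theta(y)},\qquad \frac1j\log\mathbb P(\bar Y_j\ge y)\to-I_\theta(y).\tag{A.3}$$

**Lemma A.3.** *(a) $H_\theta(g)$ is finite, continuous and nondecreasing in $g$. The function $H_0$ increases strictly from $\beta\zeta_{p_0}$ to $\infty$.*

*(b) For fixed $g$, $H_\theta(g)$ is continuous in $\theta$. It is positive and strictly decreasing while $p_\theta<p_c$, and zero once $p_\theta\ge p_c$.*

*Proof.* The derivative at $\eta$ of the log-moment-generating function of $G_0$ is $\mu_\eta$. Hence
$$I_\theta(y)=\int_{\eta>\theta}(y-\mu_\eta)_+\,d\eta,$$
where $\eta$ ranges over the values at which that function is finite. So $I_\theta$ is convex, nondecreasing and lower semicontinuous. It is finite near $\mu_\theta$, and zero exactly on $(-\infty,\mu_\theta]$. Moreover,
$$I_{\theta'}(y)\le I_\theta(y)\le I_{\theta'}(y)+(\theta'-\theta)y\qquad(\theta\le\theta',\ y\ge0).\tag{A.4}$$

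(a) Taking $s$ large in (3) shows that $H_\theta$ is finite. Replacing $s$ by $cs$ gives $H_\theta(g)\le H_\theta(cg)\le cH_\theta(g)$ for $c\ge1$, which proves monotonicity and continuity.

For $\theta=0$ the infimum in (3) is attained, because $\zeta_{p_0}>0$. At a minimizer, $0<I_0(\sqrt{g/s})<\infty$, so by convexity lowering $g$ lowers $H_0$ strictly. Taking $s=\beta$ shows that $H_0(g)\to\beta\zeta_{p_0}$ as $g\downarrow0$. Splitting the infimum at any $A>\beta$ gives
$$H_0(g)\ge\min\Big\{A\zeta_{p_0},\ \beta\zeta_{p_0}+\beta I_0\big(\sqrt{g/A}\big)\Big\},\tag{A.5}$$
so $H_0(g)\to\infty$ as $g\to\infty$.

(b) By (A.4), for $\theta<\theta'$,
$$H_{\theta'}(g)\le H_\theta(g)-\beta(\zeta_{p_\theta}-\zeta_{p_{\theta'}}).$$
This gives the strict decrease. While $\zeta_{p_\theta}$ is bounded away from $0$, the variable $s$ in (3) may be confined to a bounded interval, so (A.4) and Lemma A.1 give continuity. The remaining claims follow from
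$$\beta\zeta_{p_\theta}\le H_\theta(g)\le\zeta_{p_\theta}\max(\beta,\,g/\mu_\theta^2)\qquad(\theta>0).\tag{A.6}$$
The upper bound comes from taking $s=\max(\beta,g/\mu_\theta^2)$. ∎

In particular, the solutions in (4) are well defined.

Given $g>0$, call an open cluster $C$ *high* if $|C|\ge k_m$ and $\sum_{v\in C}Y_v\ge\sqrt{gL|C|}$. Thus $U_m\ge\sqrt{gL}$ exactly when a high cluster exists. Given the set of open nodes, their values $Y_v$ are independent, and each has law $G_\eta$, where $\eta$ is the parameter at that node.

**Lemma A.4.** *Fix $g>0$ and $\theta$ with $p_\theta<p_c$.*

*(a) If all nodes have parameters in $[0,\theta]$, each node lies in a high cluster with probability at most $m^{-dH_\theta(g)+o(1)}$, uniformly.*

*(b) Suppose that all nodes of a hypercube $B\subset\mathbb V_m$ of side $\lfloor m^a\rfloor$ have parameter $\theta_m\ge\theta$, and that $p_{\theta_m}\to q<p_c$. If $H_\theta(g)<a$, then w.h.p. $B$ contains a high cluster.*

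*Proof.* Write $\zeta=\zeta_{p_\theta}>0$.

(a) For $j\ge k_m$, put $c_j=j\big[\zeta+I_\theta(\sqrt{gL/j})\big]$. Then $c_j\ge\zeta j$. Taking $s=\max(j/L,\beta)$ in (3) also gives
$$c_j\ge\min(L,k_m/\beta)\,H_\theta(g)=(1-o(1))\,L\,H_\theta(g).$$
Fix $0<\varepsilon<1/2$. By (2) and (A.3), for large $m$ the probability in question is at most
$$\sum_{j\ge k_m}\psi_j(p_\theta)\,e^{-jI_\theta(\sqrt{gL/j})}\le\sum_{j\ge k_m}e^{\varepsilon\zeta j-c_j}\le e^{-(1-2\varepsilon)\inf_jc_j}\sum_{j\ge1}e^{-\varepsilon\zeta j}.$$
Since $\varepsilon$ is arbitrary, (a) follows.

(b) Choose $s\ge\beta$ with $s[\zeta+I_\theta(y)]<a$, where $y=\sqrt{g/s}$. Choose $s<s_1<s_2$ such that
$$a':=s_2[\zeta+I_\theta(y)]<a,$$
and put $n_i=\lceil s_iL\rceil$. For large $m$, any open cluster with size in $[n_1,n_2)$ and average $Y$-value at least $y$ is high.

Consider a block of side $2n_2-1$ inside $B$. By (A.1), $\psi_{n_i}(p_{\theta_m})=e^{-\zeta_qn_i+o(L)}$. Since $0<\zeta_q\le\zeta$, the cluster of the center has size in $[n_1,n_2)$ with probability
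$$\psi_{n_1}(p_{\theta_m})-\psi_{n_2}(p_{\theta_m})\ge e^{-\zeta n_1-o(L)}.$$
Given such a cluster, its average is at least $y$ with probability at least $e^{-n_2I_\theta(y)-o(L)}$, by stochastic monotonicity and (A.3).

The joint event therefore has probability at least $m^{-da'-o(1)}$, and it depends only on the block. As $B$ contains $m^{da-o(1)}$ disjoint blocks, w.h.p. the event occurs in one of them. ∎

### A.3. Main proofs

#### A.3.1. Proof of Theorem 1

We take $k=\lceil sL\rceil$, with $s$ slightly above or slightly below $1/\zeta_{p_0}$. By (2), $\psi_k(q)=m^{-ds\zeta_q+o(1)}$ for each fixed $q$.

*Above the threshold.* Fix $\theta$ with $\theta_*<\theta<\liminf\theta_m$, and put $q=p_\theta$. Then $\zeta_q<\alpha\zeta_{p_0}$, so we can choose $s$ with $s\zeta_{p_0}>1$ and $s\zeta_q<\alpha$. By Lemma A.2, for large $m$ the test $\{S_m\ge k\}$ has risk at most
$$m^d\psi_k(p_0)+\exp\{-\lfloor\ell/2k\rfloor^d\psi_k(q)\}.\tag{A.7}$$
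This equals $m^{d(1-s\zeta_{p_0})+o(1)}+\exp\{-m^{d(\alpha-s\zeta_q)+o(1)}\}$, which tends to $0$.

*Below the threshold.* Fix $\theta$ with $\limsup\theta_m<\theta<\theta_*$, and put $q=p_\theta$. Then $\zeta_q>\alpha\zeta_{p_0}$, so we can choose $s$ with $s\zeta_{p_0}<1$ and $s\zeta_q>\alpha$.

Construct the open set under $\mathbb P_K$ from the open set under $\mathbb P_0$ by opening additional nodes of $K$. Let $S_m'\ge S_m$ be the new largest cluster size. If $S_m'>S_m\ge k$, then a largest new cluster has at least $k$ nodes. It must meet $K$, since otherwise it was already open. By Lemma A.2, for large $m$,
$$\mathbb P(S_m'\ne S_m)\le\exp\{-\lfloor m/2k\rfloor^d\psi_k(p_0)\}+|K|\psi_k(q).\tag{A.8}$$
This equals $\exp\{-m^{d(1-s\zeta_{p_0})+o(1)}\}+m^{d(\alpha-s\zeta_q)+o(1)}$, which tends to $0$. Now apply (1). ∎

**Remark.** Suppose instead that $K$ ranges over self-avoiding paths with $\ell$ nodes. Cutting $K$ into segments of $k$ nodes replaces the last term of (A.7) by $\exp\{-\lfloor\ell/k\rfloor q^k\}$, while (A.8) holds with $|K|=\ell$. The same argument shows that the test is asymptotically powerful above the solution of $d\log(1/p_\theta)=\alpha\zeta_{p_0}$. It is asymptotically powerless below the solution of $d\zeta_{p_\theta}=\alpha\zeta_{p_0}$. These are the bounds proved for Theorem 2 of [4].

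#### A.3.2. Proof of Theorem 2

*Below the threshold.* Fix $\theta$ with $\limsup\theta_m<\theta<\theta^U_*$. By Lemma A.3, $p_\theta<p_c$, and we can choose $g<\gamma$ with $H_0(g)<1$ and $H_\theta(g)>\alpha$.

Couple $\mathbb P_0$ and $\mathbb P_K$ so that the observations agree outside $K$. Let $K^+$ consist of $K$ and its neighbors. The open clusters that avoid $K^+$ are the same in both configurations and carry the same values.

By Lemma A.4(a) and $|K^+|=O(m^{d\alpha})$, w.h.p. no high cluster of either configuration meets $K^+$. By Lemma A.4(b) with $B=\mathbb V_m$, w.h.p. the null configuration has a high cluster. The two configurations then have the same nonempty family of high clusters, and hence the same value of $U_m$. Now apply (1).

*Above the threshold.* Fix $\theta$ with $\theta^U_*<\theta<\liminf\theta_m$. Choose $g>\gamma$ with $H_0(g)>1$ and $H_\theta(g)<\alpha$, and reject when $U_m\ge\sqrt{gL}$. The probability of a type I error tends to $0$, by Lemma A.4(a) and the union bound.

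For the type II error, let $K=K_m$ be a worst hypercube. Passing to subsequences, we may assume that $p_{\theta_m}\to q$. If $q<p_c$, Lemma A.4(b) with $B=K$ finishes the proof.

Suppose that $q\ge p_c$. Fix $M>\max(\beta,g/\mu_\theta^2)$, and choose $r<p_c$ with $M\zeta_r<\alpha$. Eventually $p_{\theta_m}\ge r$. By Lemma A.2, the following hold w.h.p.

1. A central hypercube of $K$, of side $\lfloor\ell/2\rfloor$, contains a connected set of at least $ML$ open nodes.
2. Every connected set of open nodes outside $K$ has at most $L^2$ nodes.

Let $C$ be an open cluster containing a set as in item 1, selected using only the open set. Put $n=|C\cap K|\ge ML$. We claim that $n^2/|C|\ge ML$ for large $m$.

This is clear if $C\subset K$. Otherwise $C$ runs from the central hypercube to the outside of $K$, so $n\ge\ell/5$. Each component of $C\setminus K$ is adjacent to $C\cap K$, so item 2 gives $|C|\le n(1+2dL^2)$. The claim follows.

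Condition on the open set. Replacing the law $G_{\theta_m}$ by $G_\theta$ on $C\cap K$ lowers the score $|C|^{-1/2}\sum_{v\in C}Y_v$ stochastically. The lowered score has bounded variance, and its mean is
$$\mu_\theta\,n/\sqrt{|C|}\ge\mu_\theta\sqrt{ML}.$$
Since $\mu_\theta^2M>g$ and $M>\beta$, Chebyshev's inequality shows that $C$ is high w.h.p. ∎

#### A.3.3. Comparison with the published ULS threshold

Fix $\theta\in(0,\theta_*)$, with $\theta_*$ as in Theorem 1, so that $\alpha\zeta_{p_0}<\zeta_{p_\theta}<\zeta_{p_0}$. Let $\beta\uparrow1/\zeta_{p_0}$. Eventually
$$H_\theta(\gamma)\ge\beta\zeta_{p_\theta}>\alpha,$$
so by Theorem 2 the ULS test is asymptotically powerless at $\theta$. Indeed, w.h.p. no open cluster of size at least $k_m$ meets $K$.

On the other hand, (A.5) with $A=2/\zeta_{p_0}$ shows that $H_0(g)>1$ eventually, for each fixed $g>0$. Hence $\gamma\to0$. By (A.6), $H_\theta(\beta\mu_\theta^2)=\beta\zeta_{p_\theta}<1$, so $\gamma_{\theta|t}(\beta)\ge\beta\mu_\theta^2$.

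Thus $\alpha\gamma_{\theta|t}(\beta)>\gamma$ eventually, and $\theta$ lies above the threshold stated in Theorem 5 of [4]. That equation must therefore be replaced by (4).
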